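# Quasi-shuffle realizations of linked Nichols algebras, and when the quotient can be removed

Claude

*Autonomous unpublished manuscript*

**Abstract.** Fang and Rosso realized $U_q(\mathfrak g)$ as a quotient of a quantum quasi-symmetric algebra, and Li, Hu and Rosso extended this to multi-parameter quantum groups. We prove such a realization for any finite family of linked Nichols algebras over any Hopf algebra with bijective antipode, in characteristic zero. We also decide when the auxiliary generators and the quotient can be dropped. The quantum group $U_q(\mathfrak g)$ is the subalgebra generated by degrees 0 and 1 of a cotensor Hopf algebra over its torus if and only if $\mathfrak g=\mathfrak{sl}_2$.

## 1. Introduction

The ground field $k$ has characteristic 0. Let $H$ be a Hopf algebra with bijective antipode. Let $\mathcal Y$ be its category of left Yetter–Drinfeld (YD) modules, with braiding $c(v\otimes w)=v_{(-1)}\cdot w\otimes v_{(0)}$. We write $\mathcal B(V)$ for a Nichols algebra, $\#$ for bosonization, and $A^+=\ker\varepsilon$. General references are [HS, Mo].

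Let $(W,\alpha)$ be an associative algebra in $\mathcal Y$, not necessarily unital. The deconcatenation coalgebra $T^c(W)$ is a Hopf algebra in $\mathcal Y$ under the quantum quasi-shuffle product [JR]. For $u,v\in W$,
$$u*v=(1+c)(u\otimes v)+\alpha(u\otimes v).\tag{1}$$
Let $Q(W)$ be the subalgebra generated by $W$. Then $Q(W)\#H$ is the *quantum quasi-symmetric algebra* $Q_H(W\otimes H)$ of [FR].

### Previous results

Rosso [R] realized the Borel part of a quantum group as the subalgebra generated by degrees 0 and 1 of a cotensor Hopf algebra. For the whole quantum group, Fang and Rosso take $W=\langle E_i,F_i,\xi_i\rangle$ over $H=k[K_1^{\pm1},\dots,K_n^{\pm1}]$. Their main theorem [FR, Theorem 3] states that
$$U_q(\mathfrak g)\cong (Q(W)\#H)/(\xi_i-K_i^2+1)$$
for $\mathfrak g$ a symmetrizable Kac–Moody algebra and $q$ not a root of unity.

The strongest extension I know is [LHR, Theorem 4.1], for generic multi-parameter quantum groups. Both papers assert root-of-unity versions in remarks. Fang and Jian [FJ] treat universal Clifford algebras and universal quantum groups, and Fang [F] studies the relations of $Q(W)$. These realizations all use abelian group algebras and diagonal braidings.

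The proofs in [FR, LHR] construct a surjection from the quantum group onto the quotient. They then take its injectivity on the torus and the generators to be clear. This step requires that *all* relations of $Q(W)$ hold in the quantum group. It is not formal, because it fails in positive characteristic.

**Example.** Take $\mathfrak{sl}_2$ in characteristic $p$, with $q$ not a root of unity. Then $\xi^{*p}=p!\,\xi^{\otimes p}=0$, so $K^{2p}=1$ in the quotient. Conjugation by $K^{2p}$ gives $E=F=0$, and then $K^2=1$.

### New results

A *linking datum* consists of:

- objects $V_1,\dots,V_m$ of $\mathcal Y$ with $c^2=\mathrm{id}$ on $V_i\otimes V_j$ for $i\ne j$;
- a decomposition $X:=\bigoplus_{i<j}V_i\otimes V_j=\Xi\oplus\Xi'$ in $\mathcal Y$;
- an $H$-linear map $\lambda:X\to k$ vanishing on $\Xi'$.

The choice $\Xi=X$ is allowed for every $\lambda$. Put $V=\bigoplus V_i$, and for $x\in X$ put
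$$[x]=x-c(x)\in T(V),\qquad \ell(x)=x_{(-1)}\lambda(x_{(0)})-\lambda(x)1\in H.$$
Let $U(\lambda)$ be the quotient of $T(V)\#H$ by the relations of the Nichols algebras $\mathcal B(V_i)$ and the relations $[x]=\ell(x)$. Such Hopf algebras were studied by Masuoka [Ma].

Give $W=V\oplus\Xi$ the product that is the projection $X\to\Xi$ on $X$ and zero on all other summands of $W\otimes W$. It is associative, since triple products vanish.

**Theorem A.** *For every linking datum, the identity maps of $V$ and $H$ induce a Hopf algebra isomorphism*
$$U(\lambda)\cong (Q(W)\#H)\big/\big(\xi-\ell(\xi):\xi\in\Xi\big).$$

There is no finiteness, semisimplicity, Cartan-type or genericity assumption, and no presentation of the $\mathcal B(V_i)$ is needed. Special cases include the following.

1. Take $V_1=\langle E_i\rangle$, $V_2=\langle F_i\rangle$ and $\Xi=\langle E_i\otimes F_i\rangle$. This gives the theorems of [FR, LHR], including the step discussed above. It also gives the doubles of all Nichols algebras of diagonal type, including super and root-of-unity types.
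2. Let $H$ be quasitriangular and let $V_1,V_2$ be dual finite-dimensional modules. Give them the coactions defined by $\mathcal R$ and $\mathcal R_{21}^{-1}$, and let $\lambda$ be evaluation. Taking for $H$ the double of a finite group covers doubles of Nichols algebras over nonabelian groups.
3. Let $k$ be algebraically closed. Every pointed Hopf domain of finite Gelfand–Kirillov dimension, with finitely generated abelian group and generic infinitesimal braiding, has such a realization. Indeed, by [AA, Theorem 1.1] it is one of the algebras $U(\mathcal D)$ of [AS]. These are of the form $U(\lambda)$, with the $V_i$ given by the components of the Dynkin diagram.

Rosso's theorem needs neither auxiliary generators nor a quotient. Our second result determines when the same is possible for the whole quantum group. A *cotensor Hopf algebra over $H$* means any Hopf structure on a cotensor coalgebra $T_H^c(M)$ that extends the one on $H$, as in [FR, Problem 1]. Its product need not be graded. We use Lusztig's form of $U_q(\mathfrak g)$, whose two halves are Nichols algebras.

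**Theorem B.** *Let $\mathfrak g$ be a symmetrizable Kac–Moody algebra, let $q$ not be a root of unity, and let $H=k[K_1^{\pm1},\dots,K_n^{\pm1}]$.*

1. *Every pointed Hopf algebra, in particular $U_q(\mathfrak g)$, is a Hopf subalgebra of a cotensor Hopf algebra over its coradical.*
2. *There is a cotensor Hopf algebra $T^c_H(M)$ whose subalgebra generated by $H\oplus M$ is the Hopf algebra $U_q(\mathfrak g)$ if and only if $\mathfrak g=\mathfrak{sl}_2$.*

Sections 2–4 prove Theorem A. Sections 5–6 prove Theorem B.

## 2. Preliminaries and a reduction

Write $U=U(\lambda)$, $\mathcal B_i=\mathcal B(V_i)$, $\mathcal B=\mathcal B(V)$, $B_i=\mathcal B_i\#H$ and $B=\mathcal B\#H$. Let $R$ be the free product of the $\mathcal B_i$, graded by length, and let $L=R\#H$.

The elements $[x]$ are primitive in $R$. By Graña's decomposition ([G]; see also [HS]), $\mathcal B=R/([X])$, and multiplication $\mathcal B_1\otimes\dots\otimes\mathcal B_m\to\mathcal B$ is bijective.

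Put $\eta(x)=[x]-\ell(x)\in L$. Then
$$\Delta\eta(x)=\eta(x)\otimes1+x_{(-1)}\otimes\eta(x_{(0)}),\qquad h\eta(x)=\eta(h_{(1)}\cdot x)h_{(2)}.\tag{2}$$
So $I=(\eta(X))$ is a Hopf ideal. It is the kernel of the projection $\pi:L\to U$.

The following proposition is due to Masuoka [Ma]. We include a proof.

**Proposition 1.** *The subcoalgebra $\mathcal B_1\cdots\mathcal B_mH$ of $L$ maps bijectively onto $U$. Hence $U\cong B$ as coalgebras and $H$-bimodules, and $\operatorname{gr}U=B$ for the length filtration.*

*Proof.* We first show that $\mathcal E=R/([x]+\lambda(x):x\in X)$ is nonzero, by induction on $m$. The case $m=1$ is clear.

Let $V'=V_2\oplus\dots\oplus V_m$. For $v\in V_1$, extend $\lambda(v\otimes-)$ from $V'$ to $T(V')$ by zero in other lengths, and put $\partial_v=(\lambda(v\otimes-)\otimes\mathrm{id})\Delta$. Since $\lambda$ is $H$-linear and $c^2=\mathrm{id}$ on $V_1\otimes V'$,
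$$\partial_v(ab)=\partial_v(a)b+(v_{(-1)}\cdot a)\,\partial_{v_{(0)}}(b).$$
Thus $T(V')$ is a module algebra over $T(V_1)\#H$.

The relations of $\mathcal B_1$ of length $n\ge2$ kill $V'$. By induction on $n$ they act as skew derivations, and therefore as zero. Also, $\partial_v$ preserves the defining ideals of $\mathcal B_2,\dots,\mathcal B_m$ and kills the elements $[x]+\lambda(x)$ of $T(V')$. So $\partial_v$ descends to the nonzero algebra $\mathcal E'$ attached to $V_2,\dots,V_m$. Let $v\in V_1$ act by $-\partial_v$ and let $V'$ act by left multiplication. This makes $\mathcal E'$ an $\mathcal E$-module, so $\mathcal E\neq0$.

Consequently $H$ embeds in $\mathcal A=\mathcal E\#H$. Consider the algebra map
$$L\to\mathcal A\otimes B\otimes\mathcal A^{\rm op},\qquad a\mapsto a_{(1)}\otimes a_{(2)}\otimes S(a_{(3)}).$$
It sends both $[x]$ and $\ell(x)$ to
$$x_{(-3)}\otimes x_{(-2)}\otimes S(x_{(-1)})\lambda(x_{(0)})-\lambda(x)\,1\otimes1\otimes1,$$
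so it factors through $U$.

Let $0\ne a\in\mathcal B_1\cdots\mathcal B_mH$ have top length $d$. The part of its image with middle factor of length $d$ lies in $H\otimes B\otimes H$. Applying $\varepsilon\otimes\mathrm{id}\otimes\varepsilon$ to this part recovers the top component of $a$. Hence $\pi(a)\ne0$. Surjectivity follows by reordering products. ∎

Grade $Q(W)$ by giving $V$ length 1 and $\Xi$ length 2. The product of $W$ vanishes on each $V_i$, so $V_i$ generates $\mathcal B_i$ inside $Q(W)$. We obtain a graded Hopf map $R\to Q(W)$. By (1), it sends $[x]$ to the $\Xi$-component of $x$, so it is onto.

Its kernel $\mathcal K=\bigoplus_{n\ge2}\mathcal K_n$ is a graded Hopf ideal in $\mathcal Y$, and (1) gives $\mathcal K_2=[\Xi']=\eta(\Xi')$. The quotient in Theorem A is therefore $L/(\mathcal KH+I)$. So Theorem A is equivalent to
$$\mathcal K\subset I.\tag{3}$$

We now adjoin to $H$ a central grouplike $z$. Let it act trivially on $V$, and replace the coaction on $V$ by $v\mapsto v_{(-1)}z\otimes v_{(0)}$. This gives a linking datum with the same braiding, and hence the same $R$ and $\mathcal K$. Setting $z=1$ shows that (3) for the new datum implies (3) for the old one.

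**In Sections 3 and 4 we therefore assume that $H=H_0[z^{\pm1}]$ and $\delta(V)\subset H_0z\otimes V$.**

## 3. Invariant forms on induced modules

The composite $\varpi:U\cong B\to H\to k[z^{\pm1}]$ is a coalgebra map, and $\varpi(hu)=\varpi(h)\varpi(u)$ for $h\in H$. It gives every left $U$-comodule $N$ a $\mathbb Z$-grading, which we call *degree*. Comodule maps preserve degree.

Call $n\in N$ *singular* if $\delta(n)\in H\otimes N$. In a YD module over $U$, the singular vectors of a given degree form an $H$-stable subcomodule.

**Lemma 2.** *Let $C$ be an $H$-stable subcomodule of a YD module over $U$, with degrees $\ge d$. Then $UC$ is a YD submodule, and $UC/C$ has degrees $\ge d+1$.*

*Proof.* For $v\in V$, the YD condition gives
$$\delta(vn)=vn_{(-1)}\otimes n_{(0)}+v_{(-1)}n_{(-1)}\otimes v_{(0)}n_{(0)}+v_{(-2)}n_{(-1)}S(v_{(0)})\otimes v_{(-1)}n_{(0)}.\tag{4}$$
Put $C^{-1}=0$, $C^0=C$ and $C^{s}=C^{s-1}+VC^{s-1}$. By (4), these are $H$-stable subcomodules, and the action gives a surjective comodule map
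$$V\otimes (C^{s-1}/C^{s-2})\to C^s/C^{s-1}.$$
Tensoring with $V$ raises degrees by one. ∎

For $Y\in\mathcal Y$ concentrated in degree $d$, let $\operatorname{Ind}_UY=U\otimes_HY$. This is a YD module with coaction
$$u\otimes y\mapsto u_{(1)}y_{(-1)}S(u_{(3)})\otimes(u_{(2)}\otimes y_{(0)}).$$
By Proposition 1 and Lemma 2, its degree $d$ part is $Y$, and its other degrees exceed $d$.

Let $\operatorname{rad}\operatorname{Ind}_UY$ be the sum of all its YD submodules with degrees $>d$. By Lemma 2, the quotient by this radical has no nonzero singular vector of degree $>d$. All of this also applies to $B$ and to each $B_s$.

The next result is the key step. It is an analogue of the fact that the Shapovalov form descends to simple quotients; compare [JL].

**Proposition 3.** *Every linear form $f$ on $\operatorname{Ind}_UX$ satisfying $f(un)=\varepsilon(u)f(n)$ vanishes on $\operatorname{rad}\operatorname{Ind}_UX$.*

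*Proof.* Radicals are compatible with direct sums, so we may replace $X$ by $Y=V_i\otimes V_j$ with $i<j$. Write $Y=Y_1\otimes\dots\otimes Y_m$, where $Y_i=V_i$, $Y_j=V_j$, and the other factors are $k$.

*Step 1. There are YD submodules $C_s\subset\operatorname{Ind}_{B_s}Y$, contained in $\mathcal B_s^+\otimes Y$, such that $\operatorname{rad}\operatorname{Ind}_BY\subset\sum_sBC_s$.*

Let $D_s=\operatorname{Ind}_{B_s}Y_s$. As an object of $\mathcal Y$ it is $\mathcal B_s\otimes Y_s$. Let $B$ act on it through the projection $B\to B_s$ and coact through the inclusion $B_s\subset B$.

This makes $D_s$ a YD module over $B$. Only the compatibility with $V_t$, $t\neq s$, needs checking. In terms of the braided coaction $\underline\delta:D_s\to\mathcal B_s\otimes D_s$ and the product $\mu$ of $\mathcal B$, it reads
$$(\mu\otimes1)(1\otimes\underline\delta)=(\mu\otimes1)(1\otimes c_{D_s,V_t})(\underline\delta\otimes1)c_{V_t,D_s}.$$
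By naturality, the right side is $(\mu c_{V_t,\mathcal B_s}\otimes1)(1\otimes\underline\delta)$, because $c^2=\mathrm{id}$ on $V_t\otimes D_s$. This equals the left side, because $\mu c=\mu$ on $V_t\otimes\mathcal B_s$.

Form the YD module $D=D_1\otimes\dots\otimes D_m$ over $B$. An element of $\mathcal B_s$ acts by braiding past the first $s-1$ factors and multiplying on $D_s$. The natural YD map
$$\operatorname{Ind}_BY=\mathcal B_1\otimes\dots\otimes\mathcal B_m\otimes Y\to D$$
is therefore a composite of braidings, hence an isomorphism.

Let $N_s=\operatorname{rad}D_s$ and $\bar D=\bigotimes_sD_s/N_s$. Put
$$C_s=Y_1\otimes\dots\otimes N_s\otimes\dots\otimes Y_m.$$
Under the isomorphism above, $C_s$ is a YD submodule of $\operatorname{Ind}_{B_s}Y$ inside $\mathcal B_s^+\otimes Y$. The description of the action gives $BC_s=D_1\otimes\dots\otimes N_s\otimes\dots\otimes D_m$. Thus $\ker(D\to\bar D)=\sum_sBC_s$.

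A singular vector of $\bar D$ stays singular when the coaction is pushed forward along $B\to B_s$. Up to an invertible braiding, the resulting $\mathcal B_s$-coaction involves only the $s$-th factor. The singular vectors of that factor are $Y_s$. Applying this for every $s$ shows that the singular vectors of $\bar D$ lie in $Y$.

If the image of $\operatorname{rad}D$ in $\bar D$ were nonzero, its vectors of lowest degree would be singular of degree $>2$. So the image is zero, which proves Step 1.

*Step 2.* Put $N=\operatorname{rad}\operatorname{Ind}_UY$. Since $B_s$ is also a Hopf subalgebra of $U$, we can view $C_s$ inside $\operatorname{Ind}_UY$. It is an $H$-stable subcomodule with degrees $\ge3$. By Lemma 2, $N':=\sum_sUC_s$ is contained in $N$.

Filter $\operatorname{Ind}_UY$ by length. By Proposition 1 and (4), the action and coaction are filtered, and the associated graded YD module is $\operatorname{Ind}_BY$. Since $N\cap Y=0$, the YD submodule $\operatorname{gr}N$ has degrees $>2$. The $C_s$ are graded, so Step 1 gives
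$$\operatorname{gr}N\subset\sum_sBC_s\subset\operatorname{gr}N'.$$
Hence $N=N'$. Finally, $f$ kills $N'$ because $C_s\subset\mathcal B_s^+Y$. ∎

## 4. Proof of Theorem A

**The relation module.** Let $Z=I/IL^+$. Left multiplication makes $Z$ a $U$-module. The coaction
$$\bar a\mapsto\pi\big(a_{(1)}S(a_{(3)})\big)\otimes\overline{a_{(2)}}\tag{5}$$
makes it a YD module. This coaction is well defined for two reasons. First, $(\pi\otimes\mathrm{id}\otimes\pi)(\Delta\otimes\mathrm{id})\Delta(I)\subset U\otimes I\otimes U$. Second, for $a\in I$ and $b\in L$, its value on $ab$ is $\varepsilon(b)$ times its value on $a$.

By (2), $\eta$ induces a surjective YD map $\psi:\operatorname{Ind}_UX\to Z$. We claim that $\psi$ is injective on $X$.

We use a Fox-type derivation. Let $e=1\otimes1\in U\otimes_Hk$. The algebra $L$ is the free product of the $B_j$ amalgamated over $H$. So there is a linear map $\partial:L\to U\otimes_Hk$ with
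$$\partial(ab)=a\,\partial(b)+\varepsilon(b)\partial(a),\qquad \partial(b)=j\,(b-\varepsilon(b))e\quad(b\in B_j).$$
It kills $IL^+$. For $x\in V_i\otimes V_j$ we have $c(x)e=xe$, and so $\partial\eta(x)=(j-i)\,xe$. The map $x\mapsto xe$ is injective on $X$ by Proposition 1. This proves the claim, and hence $\ker\psi\subset\operatorname{rad}\operatorname{Ind}_UX$.

Put
$$\Lambda=\operatorname{Ind}_U\Xi/\operatorname{rad}\operatorname{Ind}_U\Xi=\operatorname{Ind}_UX\big/\big(\operatorname{Ind}_U\Xi'+\operatorname{rad}\operatorname{Ind}_UX\big).$$
The projection onto $\Lambda$ factors through $\psi$. We obtain a map $\theta:I\to Z\to\Lambda$. Its kernel $I'$ is a left ideal containing $IL^+$, hence a two-sided ideal of $L$. It contains $\eta(\Xi')=\mathcal K_2$.

**A derivation vanishing on $I'$.** Let $\chi:L\to k$ be the composite of the Hopf projections $L\to H\to k[z^{\pm1}]$ with differentiation at $z=1$. Then
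$$\chi(ab)=\chi(a)\varepsilon(b)+\varepsilon(a)\chi(b),\qquad\chi(\eta(x))=-2\lambda(x).$$
So $\chi$ induces a $U$-invariant form on $Z$. Its pullback along $\psi$ kills $\operatorname{Ind}_U\Xi'$, and it kills the radical by Proposition 3. Therefore
$$\chi(I')=0.\tag{6}$$

**Induction.** We prove $\mathcal K_n\subset I'$ for all $n$, which gives (3). The case $n=2$ is done.

Let $n\ge3$. The components of $\mathcal K$ of length $<n$ generate a bi-ideal $\mathcal I$ of $L$. By induction, $\mathcal I\subset I'$. For $r\in\mathcal K_n$ we have
$$\Delta r=r\otimes1+r_{(-1)}\otimes r_{(0)}\quad\text{in }L/\mathcal I\otimes L/\mathcal I,$$
where $r_{(-1)}\otimes r_{(0)}\in H_0z^n\otimes\mathcal K_n$. Hence
$$\Delta\pi(r)=\pi(r)\otimes1+r_{(-1)}\otimes\pi(r_{(0)}).\tag{7}$$

Identify $U$ with the graded coalgebra $B$. By (7), each component of $\pi(r)$ of positive length is a primitive element of $\mathcal B$ with coaction in $H_0z^n\otimes\mathcal B$. But the primitive elements of $\mathcal B$ are $V$, whose coaction lies in $H_0z\otimes V$. So these components vanish, and $\pi(r)\in H$.

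Viewing $H$ inside $L$, put $y(r)=r-\pi(r)\in I$. Modulo $\mathcal I$,
$$\Delta y(r)=y(r)\otimes1+r_{(-1)}\otimes y(r_{(0)}).$$
By (5), $\theta(y(r))$ is a singular vector of degree $n\geq3$ in $\Lambda$. It is therefore zero, so $y(r)\in I'$. Since $\chi(r)=0$, equation (6) gives $\chi(\pi(r))=0$ for every $r\in\mathcal K_n$.

On $H$, both $(\mathrm{id}\otimes\chi)\Delta$ and $(\chi\otimes\mathrm{id})\Delta$ equal $z\,d/dz$. By (7), the first sends $\pi(r)$ to $0$ and the second sends it to $n\,\pi(r)$. As $\operatorname{char}k=0$, we get $\pi(r)=0$. Thus $r=y(r)\in I'$, completing the induction. ∎

## 5. The obstruction in rank at least two

Write $a_{ij}=(\alpha_i,\alpha_j)$ and $c_{ij}=2a_{ij}/a_{ii}$. After rescaling the $E_i$, the generators of $U=U_q(\mathfrak g)$ satisfy
$$K_iE_jK_i^{-1}=q^{a_{ij}}E_j,\qquad K_iF_jK_i^{-1}=q^{-a_{ij}}F_j,$$
$$E_iF_j-q^{-a_{ij}}F_jE_i=\delta_{ij}(K_i^2-1).$$
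Call $x$ *$g$-primitive* if $\Delta x=x\otimes1+g\otimes x$. Both $E_i$ and $F_i$ are $K_i$-primitive. Thus $\operatorname{ad}(E_i)x=E_ix-K_ixK_i^{-1}E_i$.

Suppose the rank is at least two and $U$ is the subalgebra generated by $H\oplus M$ in a cotensor Hopf algebra $T$. All skew-primitive elements of $T$ lie in $H\oplus M\subset U$. By Proposition 1:

> **(P)** If $g\notin\{K_1,\dots,K_n\}$, every $g$-primitive element of $T$ is a multiple of $g-1$.

**An extra element of $T$.** Fix $i\ne j$. Put $b=1-c_{ij}$ and let $w$ be the word $i^bj$. Subwords are always consecutive. For a word $u$, let $|u|$ be the sum of the corresponding simple roots, and $K_u$ the product of the corresponding $K_l$.

With $t=q^{-a_{ii}}$, the following formulas hold in the quantum shuffle algebra [R, Lemma 14]:
$$F_i^a=(a)_t!\,F_i^{\otimes a},\qquad \operatorname{ad}(F_i)^aF_j=(a)_t!\prod_{s=0}^{a-1}(1-t^{s+c_{ij}})\;F_i^{\otimes a}\otimes F_j.$$
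So for each proper subword $u=l_1\cdots l_s$ of $w$, the tensor $p_u=F_{l_1}\otimes\dots\otimes F_{l_s}$ lies in the Nichols algebra generated by the $F_l$, and hence in $U$. With $p_\emptyset=1$, we have
$$\Delta p_u=\sum_{u=u'u''}p_{u'}K_{u''}\otimes p_{u''}.\tag{8}$$

For $u=w$, the terms on the right with $u',u''$ nonempty form a 2-cocycle, by coassociativity of deconcatenation. It lies in the cobar complex computing Ext between the one-dimensional comodules $k1$ and $kK_w$. The coalgebra $T$ is a path coalgebra, hence hereditary, so this cocycle is a coboundary. That is, some $p_w\in T$ satisfies (8).

By (P), $K_lp_wK_l^{-1}-q^{-(\alpha_l,|w|)}p_w\in k(K_w-1)$ for all $l$. The character $K_l\mapsto q^{-(\alpha_l,|w|)}$ is nontrivial, since $(\alpha_i,|w|)>0$. After adding a multiple of $K_w-1$, we may therefore assume that $p_w$ is an eigenvector for conjugation with this character.

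**A commutation formula.** Fix $l\in\{i,j\}$ and put $t_u=q^{-(\alpha_l,|u|)}$. We claim that for every subword $u$ of $w$, including $w$ itself,
$$\operatorname{ad}(E_l)p_u=\mathbf 1_{u=u'l}\;t_{u'}p_{u'}K_l^2-\mathbf 1_{u=lu''}\;p_{u''}.\tag{9}$$
The first term is present when $u$ ends in $l$, and the second when $u$ begins with $l$. Inside $U$ this is the usual commutation formula; compare [L, 3.1.6].

Let $d_u$ denote either side of (9). In both cases,
$$\Delta d_u=\sum_{u=u'u''}\big(d_{u'}K_{u''}\otimes p_{u''}+t_{u'}p_{u'}K_{u''}K_l\otimes d_{u''}\big).$$
For the left side, this follows by expanding with (8). For the right side, each factorization $u=u_1lu_2$ contributes $t_{u_1}p_{u_1}K_l^2K_{u_2}\otimes p_{u_2}$ to the sum twice, with opposite signs. The remaining terms are the coproduct of the right side.

Now induct on the length of $u$. For length at most one, (9) follows from the defining relations. For longer $u$, the difference of the two sides is $K_uK_l$-primitive. By (P) it is a multiple of $K_uK_l-1$. There are two cases.

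- If $u\ne w$, the difference lies in $U$ and has nonzero root-lattice degree $\alpha_l-|u|$. So it vanishes.
- If $u=w$, then $|w|-\alpha_l$ is $b\alpha_i$ or $s_i(\alpha_j)$, and has nonzero norm. So the torus acts on the difference by a nontrivial character, and again it vanishes.

This proves (9).

**The contradiction.** Let $U'$ be the subalgebra generated by all $E_l,F_l,K_l$, without inverses. Then $\mathfrak m=\sum_lK_lU'$ is an ideal of $U'$ stable under each $\operatorname{ad}(E_l)$. By Proposition 1, $1\notin\mathfrak m$.

For a word $l_1\cdots l_{b+1}$ in the letters $i,j$, formula (9) gives
$$\operatorname{ad}(E_{l_{b+1}}\cdots E_{l_1})p_w\equiv(-1)^{b+1}\delta_{w,\,l_1\cdots l_{b+1}}\pmod{\mathfrak m}.$$
The expansion of the Serre element $\operatorname{ad}(E_i)^bE_j$ contains $E_jE_i^b$ with nonzero coefficient. Its adjoint action therefore sends $p_w$ to a nonzero scalar modulo $\mathfrak m$. But the Serre element is zero in $U$. This proves the "only if" part of Theorem B(2). ∎

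## 6. The constructions

### A cofree Hopf algebra

We use a pointed variant of the Newman–Radford construction [NR]. Let $A$ be a unital algebra and $G\subset A^\times$ a subgroup. Let $p:C\to A$ be Sweedler's cofree coalgebra on the vector space $A$. Every linear map from a coalgebra to $A$ lifts uniquely to a coalgebra map into $C$.

Lifting the product and unit of $A$ makes $C$ a bialgebra and $p$ an algebra map. By uniqueness, algebra maps from bialgebras to $A$ lift to bialgebra maps. The grouplikes of $C$ correspond to the elements of $A$.

Let $P=P(A,G)$ be the sum of all pointed subcoalgebras of $C$ with grouplikes in $G$. It is a sub-bialgebra with coradical $kG$, so it is a Hopf algebra by Takeuchi's lemma [Mo, 5.2.10]. For each $g\in G$, the universal property shows that $p$ maps the $g$-primitive elements of $P$ bijectively onto $A$. Write $P_0\subset P_1\subset\cdots$ for the coradical filtration.

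**Lemma 4.** *The coalgebra $P$ is a cotensor coalgebra $T^c_{kG}(M)$. If $P=\bigoplus_tP^t$ is a coalgebra grading by an abelian group, with $kG$ in the neutral component $P^1$, the isomorphism can be chosen graded.*

*Proof.* The quotient of $P$ by the coideal $\bigoplus_{t\ne1}P^t$ is pointed with coradical $kG$. It has a coalgebra projection onto $kG$ [Mo, 5.4.2]. This gives a graded coalgebra projection $\gamma:P\to kG$, which makes $P$ a graded $kG$-bicomodule.

Let $M=P_1\cap\ker\gamma$. Choose a graded bicomodule projection $f:P\to M$ killing $kG$. By Nichols' universal property [FR, Proposition 1], $(\gamma,f)$ induces a graded coalgebra map $\Phi:P\to T^c_{kG}(M)$. It maps $P_1$ bijectively onto $kG\oplus M$. A coalgebra map injective on the first coradical term is injective [Mo, 5.3.1], so $\Phi$ is injective.

Extend $p\Phi^{-1}$ linearly to $T^c_{kG}(M)$, and lift it to a coalgebra map $\Psi:T^c_{kG}(M)\to P$. Then $\Psi\Phi=\mathrm{id}$. So $\Psi$ is injective on $kG\oplus M$, and hence injective. Thus $\Phi$ is bijective. ∎

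If $A$ is a pointed Hopf algebra, its identity map lifts to a Hopf embedding $A\to P(A,G(A))$. This proves Theorem B(1).

### The case $\mathfrak{sl}_2$

Let $U=U_q(\mathfrak{sl}_2)$ and $A=M_2(k)$. Consider the representation
$$\rho(K)=\kappa=\operatorname{diag}(q,q^{-1}),\qquad\rho(E)=e_{12},\qquad\rho(F)=(q^2-1)e_{21}.$$
Put $G=\langle\kappa\rangle$ and $P=P(A,G)$. The lift $U\to P$ of $\rho$ is injective on the first coradical term $H\oplus EH\oplus FH$. Indeed, $\kappa$ has infinite order, and $e_{12},e_{21},\kappa-1$ are linearly independent. So $U$ is a Hopf subalgebra of $P$, with $H=kG$.

By Lemma 4, $P$ is a path coalgebra with finitely many arrows between any two vertices. We remove the unwanted arrows in two steps.

**Step 1: self-duality.** The map
$$\iota\begin{pmatrix}a&b\\c&d\end{pmatrix}=\begin{pmatrix}d&-qb\\-q^{-1}c&a\end{pmatrix}$$
is an anti-automorphism of $A$. A check on generators gives $\iota\rho S=\rho$. The algebra map $\iota pS:P\to A$ therefore lifts to a bialgebra endomorphism $\tau$ of $P$ that fixes $U$ pointwise.

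If $x$ is $K^n$-primitive, then $S(x)=-K^{-n}x$. Identifying the $K^n$-primitive elements with $A$, we see that $\tau$ acts on them by $a\mapsto-\iota(a)\kappa^n$. Explicitly,
$$e_{12}\mapsto q^{1-n}e_{12},\qquad e_{21}\mapsto q^{n-1}e_{21},\qquad\operatorname{diag}(a,d)\mapsto-\operatorname{diag}(q^nd,q^{-n}a).\tag{10}$$
On diagonal matrices the eigenvalues are $1$ and $-1$. For $n\ne0$, the fixed line is spanned by $\kappa^n-1$, which corresponds to $K^n-1\in P_0$.

The map $\tau$ is locally finite. Indeed, for a finite set $\Sigma\subset G$, it preserves each coradical term of the largest subcoalgebra with grouplikes in $\Sigma$. These terms are finite-dimensional and exhaust $P$. Since $P_s/P_{s-1}$ embeds equivariantly in $(P_1/P_0)^{\otimes s}$, all eigenvalues of $\tau$ lie in $\pm q^{\mathbb Z}$.

The generalized eigenspaces $P^t$ thus form a bialgebra grading, with $U\subset P^1$. Choose a graded identification $P=T^c_H(M)$ by Lemma 4, and put $P'=T^c_H(M^1)$.

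This $P'$ is the largest subcoalgebra contained in $P^1$. To see this, note that the projection onto $M$ maps any such subcoalgebra into $M^1$. Its components of higher length are obtained by applying this projection to iterated coproducts, so they lie in $P'$ too.

It follows that $P'$ contains $U$ and the subcoalgebra $P'P'$. So $P'$ is a sub-bialgebra containing $U$. By (10), and translation by powers of $K$, its quiver has exactly these arrows:

- two parallel arrows between $K^{s+1}$ and $K^s$ for each $s\in\mathbb Z$, from the case $n=1$;
- one loop at each vertex, from the case $n=0$.

**Step 2: removing the loops.** Let $P''\subset P'$ be the span of the paths containing no loop. It is again a path coalgebra. We show that it is a subalgebra.

A finite-dimensional left $P'$-comodule is a nilpotent representation $N=\bigoplus_sN_s$ of the quiver, and the non-loop arrows map $N_{s+1}$ to $N_s$. It is a $P''$-comodule exactly when all loops act as zero. This is equivalent to the following condition:

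> $N$ has a finite increasing filtration by subcomodules $N^{\le s}$ such that the coaction on $N^{\le s}/N^{\le s-1}$ is $x\mapsto K^s\otimes x$.

If the loops act as zero, take $N^{\le s}=\bigoplus_{r\le s}N_r$. Conversely, any such filtration has this form, and the condition forces the loops to act as zero.

The condition is preserved by tensor products, using the tensor product filtration. Since $P''$ is spanned by the matrix coefficients of its finite-dimensional comodules, it is a subalgebra. By Takeuchi's lemma it is a Hopf algebra.

Finally, $E$ and $F$ are $K$-primitive elements of $P'$, independent modulo $K-1$. So, modulo $K-1$, they span the two arrows between $K$ and $1$. The part of $P''$ in degrees 0 and 1 is therefore $H\oplus EH\oplus FH$, which generates $U$. Thus $P''$ is the required cotensor Hopf algebra, and Theorem B is proved. ∎
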